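\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title{\bf A reflection method for two-dimensional Dirac operators with singular interactions on~closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Behrndt, Holzmann, Ourmi\`eres-Bonafos and Pankrashkin proved that the planar Dirac operator with a critical $\delta$-interaction on a smooth loop is self-adjoint, that its domain lies in no Sobolev space of positive order, and that its essential spectrum has exactly one point in the mass gap. We give a short proof of their full theorem which uses no layer potentials, boundary triples or pseudodifferential operators. It rests on one explicit reflection across the loop, which anticommutes with the Dirac operator up to a controlled error. The reflection parametrizes the operator domain, and the position of the spectral point is then read off from an identity for $2\times2$ matrices. The same tool gives their theorems on non-critical interactions and on several loops.
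\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and state of the art}

A relativistic particle of mass $m\in\RR$ in a potential concentrated near a planar curve $\Sigma$ is modelled by the formal expression
\begin{equation}\label{formal}
-\rmi(\sigma_1\partial_1+\sigma_2\partial_2)+m\sigma_3+(\eta+\tau\sigma_3)\delta_\Sigma .
\end{equation}
Here $\sigma_j$ are the Pauli matrices, and $\eta,\tau\in\RR$ are the electrostatic and the Lorentz scalar coupling constants. For the \emph{critical} values $\eta^2-\tau^2=4$ the associated transmission problem is not elliptic. In three dimensions, where the study of general surfaces began with \cite{AMV}, the critical electrostatic case was treated in \cite{BH,OV}. For smooth loops in the plane all couplings were settled in \cite{BHOP}. The main result of that paper concerns the critical case, in which the point $-\tau m/\eta$ joins the essential spectrum.

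The proof in \cite{BHOP} transfers the problem to $\Sigma$ by a boundary triple. It expands the Green function, identifies the resulting singular integrals as pseudodifferential operators, and computes a Schur complement beyond its vanishing leading order. Reduction to boundary integral operators also underlies the later extensions to further couplings \cite{BHSS}, to surfaces \cite{BP}, to magnetic fields \cite{BBM} and to bounded domains \cite{BBHP}. For non-critical couplings there are other routes, through the Cauchy transform \cite{BPZ} or the Shapiro--Lopatinski condition \cite{GUV}, but they depend on ellipticity. The line and the circle can be treated by separation of variables \cite{BHT,BCF}.

In this paper no operator on $\Sigma$ is analysed. We write down a weighted composition operator $J$ which exchanges the two sides of $\Sigma$, and we check by the chain rule that it almost anticommutes with the Dirac operator. Beyond basic functional analysis, we need only Plancherel's theorem, the trace theorem in $H^1$, Rellich's theorem and Weyl's criterion.

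Several ingredients have antecedents. The operator $J$ combines the Schwarz reflection \cite{Davis} with the conformal covariance of the Dirac operator \cite{Hitchin}. As $\Sigma$ need not be analytic, we solve the Cauchy--Riemann equations only to finite order at $\Sigma$, which is the familiar device of almost analytic extension. For a straight line, the eigenfunctions at $-\tau m/\eta$ given in \cite{BCF} are mirror symmetric up to a constant matrix. Our description of the domain resembles the one for zigzag boundary conditions \cite{Schmidt}, which was used for critical magnetic interactions in \cite{CLMT}. Our use of constant diagonal matrices is in the spirit of the congruence transform in \cite{DP}. We are not aware of an earlier proof by reflection for a general loop.

\subsection{Main results}

Let $\Sigma\subset\RR^2$ be a loop, that is, a simple closed $C^\infty$ curve. Let $\Omega_+$ be its interior, $\Omega_-$ its exterior, and $\nu$ the unit normal directed into $\Omega_-$. All function spaces consist of $\CC^2$-valued functions, except when cut-off functions are chosen. Put
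\begin{gather*}
D_0:=-\rmi\,\sigma\cdot\nabla,\qquad D:=D_0+m\sigma_3,\\
H(\sigma,\Omega):=\{f\in L^2(\Omega):D_0f\in L^2(\Omega)\},\qquad
\cH:=H(\sigma,\Omega_+)\oplus H(\sigma,\Omega_-).
\end{gather*}
Each $f\in\cH$ has traces $\cT_\pm f\in H^{-1/2}(\Sigma)$ from $\Omega_\pm$, see Lemma~\ref{lem-trace}. The realization $A_{\eta,\tau}$ of \eqref{formal} in $L^2(\RR^2)$ acts as $D$ in $\RR^2\setminus\Sigma$, and its domain consists of all $f\in\cH$ with
\begin{equation}\label{tc}
-\rmi(\sigma\cdot\nu)(\cT_+f-\cT_-f)=\tfrac12(\eta+\tau\sigma_3)(\cT_+f+\cT_-f).
\end{equation}
The three statements below are Theorems 1.1--1.3 of \cite{BHOP}; our contribution is their proof.

\begin{thm}[Non-critical case]\label{thm-noncrit}
If $\eta^2-\tau^2\ne4$, then $A_{\eta,\tau}$ is self-adjoint and $\dom A_{\eta,\tau}\subset H^1(\RR^2\setminus\Sigma)$. Its discrete spectrum is finite, and
\[
\spec_\ess A_{\eta,\tau}=(-\infty,-|m|]\cup[|m|,\infty).
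\]
\end{thm}

The next theorem is our principal aim.

\begin{thm}[Critical case]\label{thm-crit}
If $\eta^2-\tau^2=4$, then the following holds:
\begin{itemize}
\item[\textup{(i)}] $A_{\eta,\tau}$ is self-adjoint, and it is essentially self-adjoint on $\dom A_{\eta,\tau}\cap H^1(\RR^2\setminus\Sigma)$.
\item[\textup{(ii)}] There is no $s>0$ with $\dom A_{\eta,\tau}\subset H^s(\RR^2\setminus\Sigma)$.
\item[\textup{(iii)}] $\spec_\ess A_{\eta,\tau}=(-\infty,-|m|]\cup\{-\tfrac{\tau}{\eta}m\}\cup[|m|,\infty)$.
\end{itemize}
\end{thm}

Its proof also yields an explicit description of the domain (Proposition~\ref{prop-dom}). The interior part of $f\in\dom A_{\eta,\tau}$ is an arbitrary element of $H(\sigma,\Omega_+)$, and it determines the exterior part by reflection, up to an element of $H^1_0(\Omega_-)$.

For the last statement let $\Sigma$ be a union of disjoint loops $\Sigma_1,\dots,\Sigma_p$ and let $\cP=((\eta_j,\tau_j))_{j=1}^p$ be real parameters. The operator $A_{\Sigma,\cP}$ acts as $D$ on those $f\in H(\sigma,\RR^2\setminus\Sigma)$ which satisfy \eqref{tc} on each $\Sigma_j$ with the constants $\eta_j,\tau_j$.

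\begin{thm}[Several loops]\label{thm-loops}
Let $I:=\{j:\eta_j^2-\tau_j^2=4\}$. Then $A_{\Sigma,\cP}$ is self-adjoint, it is essentially self-adjoint on $\dom A_{\Sigma,\cP}\cap H^1(\RR^2\setminus\Sigma)$, and
\[
\spec_\ess A_{\Sigma,\cP}=(-\infty,-|m|]\cup\big\{-\tfrac{\tau_j}{\eta_j}m:j\in I\big\}\cup[|m|,\infty).
\]
If $I=\emptyset$, the domain lies in $H^1(\RR^2\setminus\Sigma)$ and the discrete spectrum is finite. Otherwise the domain lies in no $H^s(\RR^2\setminus\Sigma)$ with $s>0$.
\end{thm}

\subsection{Structure of the paper}

Section~\ref{sec-prelim} collects standard facts on the free operator and on traces. The reflection is constructed in Section~\ref{sec-refl}, and the theorems are proved in Section~\ref{sec-main}. A reader interested only in Theorem~\ref{thm-crit} can omit Subsections~\ref{ssec-noncrit} and~\ref{ssec-loops}.

\subsection{Notations}

We use the Pauli matrices
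\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-\rmi\\\rmi&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
write $\sigma\cdot\xi=\sigma_1\xi_1+\sigma_2\xi_2$, and omit identity matrices. We identify $\RR^2$ with $\CC$ and set $\partial=\frac12(\partial_1-\rmi\partial_2)$ and $\bar\partial=\frac12(\partial_1+\rmi\partial_2)$, so that
\[
D_0\begin{pmatrix}u\\v\end{pmatrix}=-2\rmi\begin{pmatrix}\partial v\\\bar\partial u\end{pmatrix}.
\]
Functions on $\Omega_\pm$ are extended by zero, and $f=f_++f_-$ is the splitting of $f$ into its restrictions to $\Omega_\pm$. Derivatives are taken in $\RR^2\setminus\Sigma$ unless stated otherwise. The symbols $\|\cdot\|$, $(\cdot,\cdot)$, $\to$ and $\wto$ (weak convergence) refer by default to $L^2(\RR^2)$. The Hilbert norm of $\cH$ is given by $\|f\|_\cH^2=\|f\|^2+\|D_0f\|^2$, and $\langle\cdot,\cdot\rangle$ is the sesquilinear pairing of $H^{-1/2}(\Sigma)$ with $H^{1/2}(\Sigma)$. Constants $C$ do not depend on the function being estimated.

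\section{Preliminaries}\label{sec-prelim}

The material of this section is standard. We include the proofs, so that nothing specific to Dirac operators has to be quoted.

\subsection{The free Dirac operator and singular sequences}

Since $(\sigma\cdot\xi+m\sigma_3)^2=|\xi|^2+m^2$ for $\xi\in\RR^2$, Plancherel's theorem gives $H(\sigma,\RR^2)=H^1(\RR^2)$ and, for $z\in\RR$,
\begin{equation}\label{free}
\|\nabla g\|=\|D_0g\|,\qquad \|(D-z)g\|\ge(|m|-|z|)\|g\|,\qquad g\in H^1(\RR^2).
\end{equation}
If $\xi\in\CC^2$ satisfies $\xi_1^2+\xi_2^2=z^2-m^2$, then $\det(\sigma\cdot\xi+m\sigma_3-z)=0$. A unit vector $a$ in the kernel of this matrix gives a plane wave
\begin{equation}\label{wave}
e_{z,\xi}(x):=e^{\rmi(\xi_1x_1+\xi_2x_2)}a,\qquad (D-z)e_{z,\xi}=0 .
\end{equation}

By Weyl's criterion, $z\in\RR$ lies in the essential spectrum of a self-adjoint operator $A$ if and only if there is a \emph{singular sequence} at $z$, that is, $f_n\in\dom A$ with $f_n\wto0$, $(A-z)f_n\to0$ and $f_n\not\to0$.

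\begin{lem}\label{lem-bands}
Let $A$ be a self-adjoint operator in $L^2(\RR^2)$ which extends $D$ on the test functions supported outside some disk. Then every real $z$ with $|z|\ge|m|$ lies in $\spec_\ess A$.
\end{lem}

\begin{proof}
We can take $\xi\in\RR^2$ in \eqref{wave}. Choose a scalar $0\ne\phi\in C_0^\infty(\RR^2\setminus\{0\})$ and put $f_n(x)=n^{-1}\phi(x/n)e_{z,\xi}(x)$. The supports escape to infinity, $\|f_n\|=\|\phi\|$, and $\|(D-z)f_n\|\le C/n$.
\end{proof}

\subsection{Traces and a weighted estimate}

The following lemma is known, see \cite{BFSV,OV}.

\begin{lem}\label{lem-trace}
\begin{itemize}
\item[\textup{(i)}] The space $H^1(\RR^2\setminus\Sigma)$ is dense in $\cH$, and the one-sided traces extend to bounded maps $\cT_\pm:\cH\to H^{-1/2}(\Sigma)$. For $f\in\cH$ and $\varphi\in H^1(\RR^2\setminus\Sigma)$,
\begin{equation}\label{green}
(Df,\varphi)-(f,D\varphi)=\sum_\pm\pm\big\langle-\rmi(\sigma\cdot\nu)\cT_\pm f,\cT_\pm\varphi\big\rangle .
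\end{equation}
\item[\textup{(ii)}] If $f\in\cH$ and $\cT_+f=\cT_-f$, then $f\in H^1(\RR^2)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $f\in H(\sigma,\Omega_\pm)$ be orthogonal in $\cH$ to $H^1(\Omega_\pm)$, and put $g=D_0f$. Then $(g,D_0\varphi)=-(f,\varphi)$ for all $\varphi\in C_0^\infty(\RR^2)$, so $g\in H^1(\RR^2)$ and $D_0g=-f$. As $g$ vanishes in $\Omega_\mp$, it lies in $H^1_0(\Omega_\pm)$. Hence $\|g\|^2=(D_0f,g)=(f,D_0g)=-\|f\|^2$, and $f=0$. This proves the density.

For $f\in H^1(\RR^2\setminus\Sigma)$, formula \eqref{green} is the divergence theorem. It implies $\|\cT_\pm f\|_{H^{-1/2}(\Sigma)}\le C\|f\|_\cH$, because the trace $H^1(\Omega_\pm)\to H^{1/2}(\Sigma)$ has a bounded right inverse and $(\sigma\cdot\nu)^2=1$. Now extend by continuity.

(ii) Taking $\varphi\in C_0^\infty(\RR^2)$ in \eqref{green} gives $f\in H(\sigma,\RR^2)=H^1(\RR^2)$.
\end{proof}

Multiplication by a smooth scalar function which is constant outside a disk is bounded in $\cH$. So is multiplication by a constant diagonal matrix, since $D_0\sigma_3=-\sigma_3D_0$. By density, both operations commute with the traces.

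Fix a smooth function $t:\RR^2\to\RR$ which vanishes only on $\Sigma$, is constant outside a disk, and equals the signed distance near $\Sigma$: $t(y+r\nu(y))=r$ for $y\in\Sigma$ and small $|r|$.

\begin{lem}\label{lem-weight}
Every $f\in\cH$ lies in $H^1_{\rm loc}(\RR^2\setminus\Sigma)$ and satisfies
\begin{equation}\label{weight}
\|t^2\nabla f\|\le C\big(\|tf\|+\|tDf\|\big).
\end{equation}
The map $H(\sigma,\Omega_+)\ni h\mapsto th\in L^2(\Omega_+)$ is compact.
\end{lem}

\begin{proof}
The functions $tf$ and $t^2f$ have zero traces, so they lie in $H^1(\RR^2)$. By \eqref{free} and the product rule,
\[
\|t^2\nabla f\|\le\|D_0(t^2f)\|+C\|tf\|\le C\big(\|tf\|+\|tDf\|\big).
\]
Likewise $\|\nabla(th)\|=\|D_0(th)\|\le C\|h\|_\cH$, and Rellich's theorem applies in $\Omega_+$.
\end{proof}

\section{A reflection operator associated with the loop}\label{sec-refl}

We first define a reflection across $\Sigma$ which is antiholomorphic up to an error of second order. Then we let it act on $\CC^2$-valued functions. The coupling constants play no role here.

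\subsection{An almost antiholomorphic reflection}

In a thin collar $U=\{y+r\nu(y):y\in\Sigma,\ |r|<\varepsilon\}$ put $N:=\partial_1t+\rmi\partial_2t$ and $\kappa:=\Delta t$. Thus $N$ is the unit normal written as a complex number, and $\kappa$ is the curvature of the level curves of $t$. With a real $\theta\in C_0^\infty(U)$ equal to $1$ near $\Sigma$, define
\begin{equation}\label{rho}
\rho(x):=x-(2t-\kappa t^2)N,\qquad w:=\theta\,(1-\kappa t)N .
\end{equation}
In normal coordinates $\rho$ is the map $(y,r)\mapsto(y,-r+\kappa r^2)$, so it fixes $\Sigma$ pointwise. We take $\varepsilon$ so small that $\rho$ exchanges the two sides of $\Sigma$, satisfies $|t|\le2|t\circ\rho|$, and is a diffeomorphism of $U$ onto a neighbourhood of $\Sigma$, with the first derivatives of $\rho$ and $\rho^{-1}$ bounded.

\begin{lem}\label{lem-rho}
In $U$ one has
\[
\partial\rho=O(t^2),\qquad \partial w=O(|t|),\qquad w\,\partial\bar\rho+\bar w=O(|t|).
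\]
\end{lem}

\begin{proof}
We have $|N|=1$, $\partial t=\bar N/2$, $\bar\partial t=N/2$ and $\partial N=2\partial\bar\partial t=\kappa/2$. Therefore
\[
\partial\rho=1-(2-2\kappa t)\tfrac12\bar NN-2t\cdot\tfrac12\kappa+O(t^2)=O(t^2).
\]
The other two functions are smooth, so it suffices to see that they vanish on $\Sigma$. There $\partial w=-\frac12\kappa\bar NN+\frac12\kappa=0$. Also $w=N$ and $\bar\partial\rho=-N^2$ on $\Sigma$, whence $w\,\partial\bar\rho=-N\bar N^2=-\bar w$.
\end{proof}

\begin{rem}
Near the unit circle, \eqref{rho} gives exactly $\rho(x)=w(x)=1/\bar x$, so $\rho$ is the inversion. The terms with $\kappa$ matter: without them the first two estimates of the lemma would each lose one power of $t$.
\end{rem}

\subsection{The reflection operator and its properties}

For $f=(u,v)^\top\in L^2(\RR^2)$ set
\[
Jf:=\begin{pmatrix}\bar w\,(v\circ\rho)\\ w\,(u\circ\rho)\end{pmatrix}\ \text{ in }U,\qquad Jf:=0\ \text{ outside }U.
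\]
By a change of variables, $J$ is bounded in $L^2(\RR^2)$ and in $H^1(\RR^2\setminus\Sigma)$. It maps $L^2(\Omega_\pm)$ into $L^2(\Omega_\mp)$.

\begin{prop}\label{prop-J}
The operator $J$ is bounded in $\cH$. With $K:=DJ+JD$, every $f\in\cH$ satisfies
\begin{align}
\|Kf\|&\le C\big(\|tf\|+\|tDf\|\big),\label{K}\\
\cT_\pm Jf&=(\sigma\cdot\nu)\cT_\mp f,\label{Jtrace}\\
\|f\|&\le C\big(\|Jf\|+\|tf\|\big).\label{Jlow}
\end{align}
\end{prop}

\begin{proof}
Since $\sigma_3J=-J\sigma_3$, we have $K=D_0J+JD_0$. The chain rule applies because $f\in H^1_{\rm loc}(\RR^2\setminus\Sigma)$. It shows that the first component of $Kf$ is $-2\rmi$ times
\begin{multline*}
\partial\big(w\,(u\circ\rho)\big)+\bar w\,(\bar\partial u)\circ\rho\\
=(\partial w)\,u\circ\rho+(w\,\partial\bar\rho+\bar w)\,(\bar\partial u)\circ\rho+(w\,\partial\rho)\,(\partial u)\circ\rho .
\end{multline*}
The second component is $-2\rmi$ times the complex conjugate of this expression with $\bar v$ in place of $u$. Lemma~\ref{lem-rho} and $|t|\le2|t\circ\rho|$ now give
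\[
|Kf|\le C\big(|tf|+|tD_0f|+|t^2\nabla f|\big)\circ\rho\quad\text{in }U\setminus\Sigma,
\]
and $Kf=0$ outside $U$. So \eqref{K} follows from \eqref{weight}. As $DJ=K-JD$, the operator $J$ is bounded in $\cH$.

For $f\in H^1(\RR^2\setminus\Sigma)$, formula \eqref{Jtrace} holds because $\rho(x)=x$ and $w=\nu_1+\rmi\nu_2$ on $\Sigma$. It extends to $\cH$ by density.

Finally, $|Jf|\ge\frac12|f\circ\rho|$ in a neighbourhood $V$ of $\Sigma$, while $|t|$ has a positive lower bound outside $\rho(V)$. This gives \eqref{Jlow}.
\end{proof}

\section{Dirac operators with singular interactions}\label{sec-main}

In this section we prove the three theorems. Subsection~\ref{ssec-tc} reduces self-adjointness to a density statement for all couplings. The non-critical case, the critical case and the case of several loops then follow in turn. We write $A:=A_{\eta,\tau}$ and denote by $A^\circ$ its restriction to $\dom A\cap H^1(\RR^2\setminus\Sigma)$.

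\subsection{The transmission condition and the adjoint}\label{ssec-tc}

Put
\[
B:=\tfrac12(\eta+\tau\sigma_3),\qquad B':=\tfrac12(\eta-\tau\sigma_3),\qquad b:=\tfrac14(\eta^2-\tau^2).
\]
As in \cite[Section 4.1]{BHOP}, we multiply \eqref{tc} by $\rmi\sigma\cdot\nu$ and obtain the equivalent condition
\begin{equation}\label{tcR}
(1-R)\cT_+f=(1+R)\cT_-f,\qquad R:=\rmi(\sigma\cdot\nu)B=\rmi B'(\sigma\cdot\nu).
\end{equation}
Note that $R^2=-B'B=-b$, and that by \eqref{Jtrace}
\begin{equation}\label{RJ}
\cT_\mp(\rmi B'Jf_\pm)=R\,\cT_\pm f,\qquad f\in\cH .
\end{equation}

\begin{lem}\label{lem-adj}
One has $(A^\circ)^*=A$. Consequently, if $\dom A^\circ$ is dense in $\dom A$ in the norm of $\cH$, then $A=\overline{A^\circ}$ and $A$ is self-adjoint.
\end{lem}

\begin{proof}
Testing with $C_0^\infty(\RR^2\setminus\Sigma)$ shows that $(A^\circ)^*$ acts as $D$ on a subspace of $\cH$. Write $[f]=\cT_+f-\cT_-f$, $\{f\}=\frac12(\cT_+f+\cT_-f)$ and $M=-\rmi\sigma\cdot\nu=-M^*$. Then \eqref{tc} reads $M[f]=2B\{f\}$. For $f\in\cH$ and $\varphi\in\dom A^\circ$, the right-hand side of \eqref{green} equals
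\[
\big\langle M[f],\{\varphi\}\big\rangle-\big\langle\{f\},M[\varphi]\big\rangle
=\big\langle M[f]-2B\{f\},\{\varphi\}\big\rangle .
\]
Here $\{\varphi\}$ can be any $\psi\in H^{1/2}(\Sigma)$: prescribe the traces $\cT_\pm\varphi=\psi\pm R\psi$. So $f\in\dom(A^\circ)^*$ exactly when \eqref{tc} holds. In particular $A$ is closed. Under the density assumption we get $A=\overline{A^\circ}$, and then $A^*=(A^\circ)^*=A$.
\end{proof}

\subsection{Non-critical case}\label{ssec-noncrit}

For $b\ne1$ the reflection allows us to continue $f_+$ and $f_-$ across $\Sigma$ without a jump.

\begin{proof}[Proof of Theorem~\ref{thm-noncrit}]
Let $f\in\dom A$. Multiplying \eqref{tcR} by $1\mp R$ gives
\[
(1-b)\cT_\pm f=(1+b)\cT_\mp f\pm2R\,\cT_\pm f .
\]
By \eqref{RJ}, this says that the two traces of
\[
(1-b)f_\pm+\big((1+b)f_\mp\pm2\rmi B'Jf_\pm\big)\in\cH
\]
coincide. This function therefore lies in $H^1(\RR^2)$, and its restriction to $\Omega_\pm$ is $(1-b)f_\pm$. Hence $f\in H^1(\RR^2\setminus\Sigma)$. Thus $A=A^\circ$, and $A$ is self-adjoint by Lemma~\ref{lem-adj}.

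By Lemma~\ref{lem-bands} it remains to show that the spectral subspace $L$ of $A$ for $(-|m|,|m|)$ has finite dimension. Take an open disk $Q\supset\Sigma$ and a real $\chi\in C_0^\infty(Q)$ equal to $1$ near $\Sigma$. For $f\in L$ we have $\|Df\|^2\le m^2\|f\|^2$, that is,
\[
\|D_0f\|^2\le-m\big((D_0f,\sigma_3f)-(f,D_0\sigma_3f)\big).
\]
By \eqref{green} the right-hand side depends only on the traces of $f$, so there we may replace $f$ by $\chi f$. It is thus at most $C(\|D_0f\|+\|f\|_{L^2(Q)})\|f\|_{L^2(Q)}$, which yields $\|D_0f\|\le C\|f\|_{L^2(Q)}$. The inclusion $\dom A\subset H^1(\RR^2\setminus\Sigma)$ is bounded by the closed graph theorem. Applying this to $\chi f$, and \eqref{free} to $(1-\chi)f$, we get
\[
\|\nabla f\|\le C\|\chi f\|_\cH+\big\|D_0\big((1-\chi)f\big)\big\|\le C\|f\|_{L^2(Q)},\qquad f\in L.
\]
By Rellich's theorem the restrictions $f|_Q$, $f\in L$, form a finite-dimensional space. If $f|_Q=0$, then $\nabla f=0$ and so $f=0$. Hence $\dim L<\infty$.
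\end{proof}

\subsection{Critical case}\label{ssec-crit}

Now let $b=1$. We extend functions from $\Omega_+$ to the plane by
\[
Eh:=h-\rmi B'Jh,\qquad h\in H(\sigma,\Omega_+).
\]
The map $E$ is bounded both for the norm of $L^2$ and for that of $\cH$. It sends $H^1(\Omega_+)$ into $H^1(\RR^2\setminus\Sigma)$, and $(Eh)_+=h$.

\begin{prop}\label{prop-dom}
One has $\dom A=\big\{Eh+g:\ h\in H(\sigma,\Omega_+),\ g\in H^1_0(\Omega_-)\big\}$.
\end{prop}

\begin{proof}
As $R^2=-1$, the matrix $1+R$ is invertible and $1-R=-(1+R)R$. So \eqref{tcR} is equivalent to $\cT_-f+R\,\cT_+f=0$. For any $f\in\cH$ the function $g:=f-Ef_+\in\cH$ vanishes in $\Omega_+$, and $\cT_-g=\cT_-f+R\,\cT_+f$ by \eqref{RJ}. Hence $f\in\dom A$ if and only if $\cT_-g=0$. By Lemma~\ref{lem-trace}\,(ii) this means $g\in H^1_0(\Omega_-)$.
\end{proof}

The next lemma shows where the point $-\tau m/\eta$ comes from.

\begin{lem}\label{lem-key}
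Let $z\in\RR$, and let $h_n\in H(\sigma,\Omega_+)$ satisfy $h_n\wto0$ and $(D-z)h_n\to0$. Then $th_n\to0$ and
\begin{equation}\label{key}
(A-z)Eh_n-\rmi(\eta z+\tau m)Jh_n\to0 .
\end{equation}
\end{lem}

\begin{proof}
From $D_0B'=BD_0$, $B+B'=\eta$ and $B-B'=\tau\sigma_3$ we obtain
\[
(D-z)B'=B(D+z)-(\eta z+\tau m).
\]
Together with $(D+z)J=K-J(D-z)$ this gives
\[
(A-z)Eh_n-\rmi(\eta z+\tau m)Jh_n=(1+\rmi BJ)(D-z)h_n-\rmi BKh_n .
\]
The assumptions imply $h_n\wto0$ in $\cH$, so $th_n\to0$ by Lemma~\ref{lem-weight}. Then also $tDh_n=t(D-z)h_n+z\,th_n\to0$, and $Kh_n\to0$ by \eqref{K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-crit}]
(i) Write $f\in\dom A$ as $Eh+g$ by Proposition~\ref{prop-dom}, and choose $h_n\in H^1(\Omega_+)$ converging to $h$ in $\cH$. Then $Eh_n+g$ lies in $\dom A^\circ$ and converges to $f$ in $\cH$. Lemma~\ref{lem-adj} gives both claims.

(ii) Put $z_*:=-\tau m/\eta$. The plane waves \eqref{wave} with $z=z_*$ and different $\xi\in\CC^2$ are linearly independent on $\Omega_+$, and there are infinitely many of them. So there is an $L^2$-orthonormal sequence $h_n\in H(\sigma,\Omega_+)$ with $(D-z_*)h_n=0$. The functions $Eh_n\in\dom A$ are bounded in $\cH$. If $\dom A\subset H^s(\RR^2\setminus\Sigma)$ for some $s>0$, then by the closed graph theorem $h_n=(Eh_n)_+$ is bounded in $H^s(\Omega_+)$. By Rellich's theorem a subsequence converges in $L^2(\Omega_+)$, which contradicts orthonormality.

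(iii) The sequence from (ii) satisfies $Eh_n\wto0$ and $\|Eh_n\|\ge1$, and $(A-z_*)Eh_n\to0$ by \eqref{key}. Hence $z_*\in\spec_\ess A$. In view of Lemma~\ref{lem-bands}, it remains to exclude every real $z\ne z_*$ with $|z|<|m|$.

For such $z$, let $f_n\in\dom A$ satisfy $f_n\wto0$ and $(A-z)f_n\to0$. We must show that $f_n\to0$. Decompose $f_n=Eh_n+g_n$, where now $h_n=(f_n)_+$ and $g_n\in H^1_0(\Omega_-)$. Lemma~\ref{lem-key} applies to $h_n$ and gives $th_n\to0$ and
\begin{equation}\label{gn}
(D-z)g_n+cJh_n\to0,\qquad c:=\rmi(\eta z+\tau m)\ne0 .
\end{equation}
The sequences $f_n$, $h_n$ and $g_n$ tend weakly to zero in $\cH$. By \eqref{free}, $g_n$ is bounded in $H^1(\RR^2)$, so $g_n\to0$ in $L^2(U)$ by Rellich's theorem. The functions $(D-z)Jh_n$ are bounded in $L^2$ and vanish outside $U$. We take the scalar product of \eqref{gn} with $(D-z)g_n$ and use \eqref{green}. There is no boundary term, since $g_n$ has zero traces, and thus
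\[
\|(D-z)g_n\|^2=-c\,\big((D-z)Jh_n,g_n\big)+o(1)\to0 .
\]
Now $g_n\to0$ by \eqref{free} and $Jh_n\to0$ by \eqref{gn}. Then $h_n\to0$ by \eqref{Jlow}, and so $f_n\to0$.
\end{proof}

\subsection{Case of several loops}\label{ssec-loops}

The last theorem follows from the first two by a partition of unity. The choice of normals is irrelevant, since reversing $\nu$ exchanges $\cT_+$ and $\cT_-$ and leaves \eqref{tc} unchanged.

\begin{proof}[Proof of Theorem~\ref{thm-loops}]
Write $A:=A_{\Sigma,\cP}$. Let $A_j$ be the operator with the single loop $\Sigma_j$, and let $A_0$ be $D$ on $H^1(\RR^2)$. Choose smooth real functions with $\chi_0^2+\dots+\chi_p^2=1$ such that, for $j\ge1$, the function $\chi_j$ has compact support and equals $1$ near $\Sigma_j$. For each $j\ge0$, multiplication by $\chi_j$ maps both $\dom A$ and $\dom A_j$ into $\dom A\cap\dom A_j$, boundedly for the graph norms.

Formula \eqref{green} holds with a sum over the loops, as one sees by applying it to each $\chi_j^2f$. So Lemma~\ref{lem-adj} remains valid with the same proof. Let $f=\sum_j\chi_j(\chi_jf)\in\dom A$. We have $\chi_0f\in H^1(\RR^2)$, and for $j\ge1$ we can approximate $\chi_jf$ in graph norm by elements of $\dom A_j\cap H^1(\RR^2\setminus\Sigma_j)$. Multiplying by $\chi_j$ and summing, we obtain the density required in Lemma~\ref{lem-adj}. This proves both assertions on self-adjointness.

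If $I=\emptyset$, the same decomposition gives $\dom A\subset H^1(\RR^2\setminus\Sigma)$, and the proof of $\dim L<\infty$ in Subsection~\ref{ssec-noncrit} applies without change. If $j\in I$ and $0<s\le1$, take $f\in\dom A_j$ outside $H^s(\RR^2\setminus\Sigma_j)$. Since $(1-\chi_j)f\in H^1(\RR^2)$, the function $\chi_jf\in\dom A$ is not in $H^s(\RR^2\setminus\Sigma)$.

By Lemma~\ref{lem-bands}, it remains to show for $|z|<|m|$ that $z\in\spec_\ess A$ if and only if $z\in\spec_\ess A_k$ for some $k\ge1$. Let $f_n$ be a singular sequence at $z$ for $A$ or for some $A_k$. The derivatives $\partial_l\chi_j$ have compact support disjoint from $\Sigma$. By \eqref{free} the functions $(\partial_l\chi_j)f_n$ are bounded in $H^1(\RR^2)$, so they tend to zero by Rellich's theorem. Hence $(D-z)(\chi_jf_n)\to0$ for all $j$.

If $f_n$ is singular for $A$, then $\chi_0f_n\to0$ by \eqref{free}, so $\chi_kf_n$ is singular for $A_k$ for some $k\ge1$. If $f_n$ is singular for $A_k$, then $(1-\chi_k)f_n\to0$ by \eqref{free}, so $\chi_kf_n$ is singular for $A$.
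\end{proof}

\end{document}
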